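\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[A Short Proof of Toroidalization]
{A Short Proof of Toroidalization for Locally Toroidal Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmadian proved that a locally toroidal morphism of nonsingular varieties in
characteristic zero becomes toroidal after blowups with nonsingular centers in
its source and target. We give a short proof, in which no normal forms have to
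be followed through the blowups.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given a dominant morphism $\varphi:X\to Y$ of nonsingular varieties in
characteristic zero, the toroidalization problem \cite[Problem 6.2.1]{AKMW}
asks for a commutative diagram
\begin{equation}\label{square}
\begin{CD}
\widetilde X @>\widetilde\varphi>> \widetilde Y\\
@V\lambda VV @VV\pi V\\
X @>\varphi>> Y
\end{CD}
\end{equation}
in which $\widetilde\varphi$ is toroidal and the vertical arrows are
compositions of blowups with nonsingular centers. Cutkosky solved the problem
for threefolds \cite{C}. Abramovich and Karu obtained such a diagram in every
dimension, with arbitrary modifications as vertical arrows \cite{AK}.

Cutkosky asked whether the problem can be solved when $\varphi$ is already
toroidal on each member of an open cover, for divisors which need not agree on
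the overlaps \cite[Question 1.4]{Ha}. Hanumanthu gave a positive answer when
$Y$ is a surface \cite{Ha}. Ahmadian gave one for morphisms of threefolds
\cite{A1}, and then in all dimensions \cite{A2}. Our purpose is to give a
simpler proof of this last result.

We work over an algebraically closed field $\K$ of characteristic zero.
Varieties are irreducible and quasi-projective, and points are closed. Simple
normal crossings (SNC) divisors are reduced and may be empty. Inverse images of
closed sets carry the reduced structure. Toroidal morphisms are recalled in
Definition \ref{def:toroidal}.

\begin{Definition}[{\cite[Definition 1.3]{Ha}}]\label{def:loctor}
A dominant morphism $\varphi:X\to Y$ of nonsingular varieties is
\textbf{locally toroidal} if $X$ and $Y$ have finite open covers
$\{U_\alpha\}_{\alpha\in I}$ and $\{V_\alpha\}_{\alpha\in I}$, with SNC
divisors $D_\alpha\subset U_\alpha$ and $E_\alpha\subset V_\alpha$, such that
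the following holds for each $\alpha$. The morphism $\varphi$ restricts to
$\varphi_\alpha:U_\alpha\to V_\alpha$, we have
$D_\alpha=\varphi_\alpha^{-1}(E_\alpha)$, and $\varphi_\alpha$ is smooth outside
$D_\alpha$ and toroidal with respect to $E_\alpha$ and $D_\alpha$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.2]{A2}}]\label{main}
Every locally toroidal morphism $\varphi:X\to Y$ of nonsingular varieties fits
into a commutative diagram \eqref{square} with the following properties.
\begin{enumerate}
\item The morphisms $\lambda$ and $\pi$ are sequences of blowups with
nonsingular centers. In particular, $\widetilde X$ and $\widetilde Y$ are
nonsingular.
\item For some SNC divisor $\widetilde E$ on $\widetilde Y$, the divisor
$\widetilde D=\widetilde\varphi^{-1}(\widetilde E)$ is SNC and
$\widetilde\varphi$ is toroidal with respect to $\widetilde E$ and
$\widetilde D$.
\end{enumerate}
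\end{Theorem}

We keep the plan of \cite{Ha,A1,A2}. One resolves the union of the closures of
the $E_\alpha$ in $Y$, and after blowing up each center $Z$ one principalizes
the pullback of its ideal $\cI_Z$. The difficulty is to show that the morphism
remains locally toroidal, because $Z$ need not be an intersection of components
of $E_\alpha$. In \cite{A2} this is done by describing the nonprincipal locus,
following a list of ``quasi-toroidal forms'' through each blowup of the source,
and converting them back into toroidal forms.

We replace this analysis by one observation, which is the content of Lemma
\ref{step}. Fix a point $q'$ of the blowup of $Z$. Locally, we can add
components to $E_\alpha$ so that $Z$ becomes an intersection of components, and
\emph{we can choose them so that their strict transforms miss $q'$}. The
pullback of $\cI_Z$ is then a monomial ideal, so its functorial
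principalization is toric and does not change the logarithmic differential of
$\varphi$. The added components cannot be seen near $q'$. They may vary with
$q'$, since the principalization depends only on the ideal. We also add every
exceptional divisor of the target to all the $E_\alpha$. The local divisors
then agree when the process ends, and no final patching argument is needed.

Beyond textbook facts, we quote two standard theorems on a single nonsingular
variety: Hironaka's reduction of order (Theorem \ref{ERS}) and principalization
commuting with smooth morphisms (Theorem \ref{FP}). The auxiliary statements in
Sections \ref{sec:toroidal} and \ref{sec:resolution} are known in substance. We
prove all of them, and indicate their origin where they occur. Theorem
\ref{main} is proved in Section \ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toroidal Morphisms and Logarithmic Differentials}
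\label{sec:toroidal}

In this section $\varphi:X\to Y$ is a dominant morphism of nonsingular
varieties, $d=\dim X$ and $m=\dim Y$. We use the same symbol for a function on
$Y$ and for its pullback to $X$.

\subsection{Local Models}
Let $D$ be an SNC divisor on $X$. A \textbf{local model} at $p\in X$ consists
of an affine toric variety $X_\sigma$, a point $p_0\in X_\sigma$, and a
$\K$-isomorphism $\hat\cO_{X,p}\cong\hat\cO_{X_\sigma,p_0}$ which takes the
ideal of $D$ to the ideal of the complement of the torus.

\begin{Definition}[{\cite[Definition 4.3]{C}}]\label{def:toroidal}
The morphism $\varphi$ is \textbf{toroidal} with respect to $E$ and
$D=\varphi^{-1}(E)$ if both are SNC divisors and, for every $p\in X$ with image
$q$, there are local models at $p$ and $q$ in which
$\hat\cO_{Y,q}\to\hat\cO_{X,p}$ is induced by a toric morphism. As $E$
determines $D$, we also say that $\varphi$ is \textbf{toroidal for $E$}.
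\end{Definition}

\subsection{The Differential Criterion}
Let $x_1,\dots,x_d$ be regular parameters at $p$ such that $D$ is given by
$x_1\cdots x_n=0$. We write $L_p(D)$ for the fiber of $\Omega^1_X(\log D)$ at
$p$. It is the $\K$-vector space with basis
\begin{equation}\label{basis}
\frac{dx_1}{x_1},\ \dots,\ \frac{dx_n}{x_n},\ dx_{n+1},\ \dots,\ dx_d .
\end{equation}
If $E$ and $D=\varphi^{-1}(E)$ are SNC and $q=\varphi(p)$, pullback of forms
gives a linear map $\varphi^*:L_q(E)\to L_p(D)$. These spaces and this map can
equally be computed in formal parameters.

\begin{Remark}\label{parameters}
For $f\in\cO_{X,p}$, the class of $df$ in $L_p(D)$ is
$\sum_{j>n}\frac{\partial f}{\partial x_j}(p)\,dx_j$. Hence, if
$df_1,\dots,df_s$ are linearly independent in $L_p(D)$, then
\[
x_1,\ \dots,\ x_n,\ f_1-f_1(p),\ \dots,\ f_s-f_s(p)
\]
are part of a regular system of parameters at $p$.
\end{Remark}

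The following criterion is a special case of Kato's description of logarithmic
smoothness \cite{Ka}. See also \cite[Section 3]{D} and
\cite[Theorem 4.4]{BB}.

\begin{Proposition}\label{criterion}
Assume that $E$ and $D=\varphi^{-1}(E)$ are SNC divisors. Then $\varphi$ is
toroidal for $E$ if and only if $\varphi^*:L_{\varphi(p)}(E)\to L_p(D)$ is
injective for every $p\in X$.
\end{Proposition}

\begin{proof}
Fix $p$ and put $q=\varphi(p)$. Suppose that $\varphi$ is toroidal. The map
$\varphi^*\Omega_Y^1(\log E)\to\Omega_X^1(\log D)$ is injective, because
$\varphi$ is dominant and the characteristic is zero. It remains injective
after completion at $p$. In each local model, the forms $d\chi/\chi$ are a basis
of the logarithmic differentials when $\chi$ runs through a basis of the
characters. A toric morphism pulls characters back to characters, so the
completed map has a constant matrix in these bases. This matrix has rank $m$,
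and so the map on fibers is injective.

Conversely, suppose that $L_q(E)\to L_p(D)$ is injective. Take $x_1,\dots,x_d$
as above, and regular parameters $y_1,\dots,y_m$ at $q$ such that $E$ is given
by $y_1\cdots y_\ell=0$. Put $v_i=y_i$ for $i\leq\ell$ and $v_i=1+y_i$ for
$i>\ell$. Since $D=\varphi^{-1}(E)$, each Laurent monomial in $v_1,\dots,v_m$ is
a unit of $\cO_{X,p}$ times a Laurent monomial in $x_1,\dots,x_n$. Taking
exponents gives a homomorphism $\mathbb Z^m\to\mathbb Z^n$, whose kernel is a
direct summand. So the group of Laurent monomials in the $v_i$ has a basis
$w_1,\dots,w_m$ with
\[
w_i=\varepsilon_i\,x^{a_i},\qquad
\varepsilon_i\in\cO_{X,p}^\times,\quad a_i\in\mathbb Z^n,
\]
where $a_1,\dots,a_r$ are linearly independent and $a_{r+1}=\dots=a_m=0$.

The group $\hat\cO_{X,p}^\times$ is divisible by Hensel's lemma. Therefore the
assignment $a_i\mapsto\varepsilon_i$, for $i\leq r$, extends to a homomorphism
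$\eta:\mathbb Z^n\to\hat\cO_{X,p}^\times$. Put $u_j=\eta(e_j)x_j$ for $j\leq n$,
where $e_1,\dots,e_n$ is the standard basis. Then $w_i=u^{a_i}$ for $i\leq r$.

The forms $dw_i/w_i$ are a basis of $L_q(E)$. So the differentials of the units
$w_{r+1},\dots,w_m$ are independent in $L_p(D)$. By Remark \ref{parameters},
these units can be included in a list of units $u_{n+1},\dots,u_d$ such that the
$u_j-u_j(p)$, $1\leq j\leq d$, are regular parameters of $\hat\cO_{X,p}$.

Now $(u_j)$ and $(v_i)$ define local models $\A^n\times\Gm^{d-n}$ at $p$ and
$\A^\ell\times\Gm^{m-\ell}$ at $q$. Each $w_i$, and hence each $v_i$, is a
Laurent monomial in the $u_j$. The exponents of $u_1,\dots,u_n$ in $v_i$ are
nonnegative because $v_i$ is regular, and they vanish for $i>\ell$ because $v_i$
is then a unit. These monomials define the required toric morphism.
\end{proof}

In particular, a toroidal morphism is smooth outside $D$.

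\subsection{Enlarging the Divisor}
The next fact is the last step of the proofs in \cite{Ha,A2}. We shall use it
instead before each blowup.

\begin{Lemma}\label{enlarge}
If $\varphi$ is toroidal for $E$, then it is toroidal for every SNC divisor
$E^+\supset E$.
\end{Lemma}

\begin{proof}
By induction we may assume that $E^+$ has just one more component than $E$. We
need only consider a point $p$ whose image $q$ lies on that component. Choose
regular parameters at $q$ such that $E$ is given by $y_1\cdots y_\ell=0$ and the
new component by $y_m=0$, where $\ell<m$. Then $dy_m$ is nonzero in $L_q(E)$,
and so also in $L_p(D)$ by Proposition \ref{criterion}. By Remark
\ref{parameters}, there are regular parameters $x_1,\dots,x_d\in\cO_{X,p}$ such
that $D$ is given by $x_1\cdots x_n=0$, with $n<d$ and $x_d=y_m$. Thus
$\varphi^{-1}(E^+)$ is SNC at $p$.

Passing from $E$ to $E^+$ changes the bases \eqref{basis} only by replacing
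$dy_m$ and $dx_d$ with $dy_m/y_m$ and $dx_d/x_d$. So the two $m\times d$ matrices
of $\varphi^*$ agree outside the last column, and both have last row
$(0,\dots,0,1)$. They therefore have the same rank, and Proposition
\ref{criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolution Tools}\label{sec:resolution}

We state one resolution theorem for the target and one for the source, and
prove one lemma about each. A nonsingular closed subvariety $Z$ \textbf{makes
SNCs} with an SNC divisor $E$ if at each point of $Z$ there is a regular system
of parameters such that some of them generate $\cI_Z$, and a product of some of
them defines $E$. Centers of codimension one are allowed. Such a blowup is the
identity, and its exceptional divisor is the center.

\subsection{Embedded Resolution}
The following statement is obtained by applying \cite[Main Theorem II]{H}
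repeatedly, until the maximal order is zero. See also
\cite[Theorem 3.68]{Ko}.

\begin{Theorem}[Hironaka]\label{ERS}
Let $H_0$ be an effective divisor on a nonsingular variety $Y_0$, and let
$F_0=\emptyset$. There are blowups $\pi_k:Y_{k+1}\to Y_k$, $0\leq k<N$, with
nonsingular irreducible centers $Z_k$, such that if we put
\begin{gather*}
\mu_k=\max_{q\in Y_k}\ord_qH_k,\qquad
H_{k+1}=\pi_k^*H_k-\mu_k\,\pi_k^{-1}(Z_k),\\
F_{k+1}=\pi_k^{-1}(F_k\cup Z_k),
\end{gather*}
then:
\begin{enumerate}
\item $\ord_qH_k=\mu_k>0$ for all $q\in Z_k$;
\item each $F_k$ is an SNC divisor, and $Z_k$ makes SNCs with $F_k$;
\item $H_N=0$.
\end{enumerate}
\end{Theorem}

Such centers also make SNCs with the local divisors. This observation is
Ahmadian's; the next lemma condenses \cite[Theorem 3.5, Lemmas 3.6 and
3.7]{A2}.

\begin{Lemma}\label{centers}
On a nonsingular variety $Y$, let $F$ be an SNC divisor and $H$ an effective
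divisor. Let $Z$ be a nonsingular irreducible closed subvariety which makes SNCs
with $F$, and along which the order of $H$ is constant. If $E$ is an SNC divisor
on an open set $V\subset Y$ and $E\subset F\cup\Supp H$, then $Z\cap V$ makes
SNCs with $E$.
\end{Lemma}

\begin{proof}
Let $q\in Z\cap V$. Every component $C$ of $H$ through $q$ contains $Z$.
Otherwise, upper semicontinuity of the order would give, for general $z\in Z$,
\[
\ord_zH=\ord_z(H-C)\leq\ord_q(H-C)<\ord_qH.
\]

Let $f_1,\dots,f_a$ be equations of the components of $E$ through $q$ which
contain $Z\cap V$, and let $g_1,\dots,g_b$ be equations of the other components
of $E$ through $q$. The $f_i$ lie in $\cI_{Z,q}$ and are independent modulo
$\mathfrak m_q^2$, so they extend to a minimal set of generators of $\cI_{Z,q}$.
By the first paragraph, the $g_j$ define distinct components of $F$ not
containing $Z$. Since $Z$ makes SNCs with $F$, they extend to a list of
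functions which restricts to a regular system of parameters of $\cO_{Z,q}$. As
$Z$ is nonsingular, the two lists together form a regular system of parameters
of $\cO_{Y,q}$, and it is of the required kind.
\end{proof}

\subsection{Principalization}

\begin{Theorem}[{\cite[Theorem 3.35]{Ko}; see also \cite{W}}]\label{FP}
To each nonzero ideal sheaf $\cI$ on a nonsingular variety $X$ one can assign a
sequence of blowups $\lambda:X'\to X$ with nonsingular centers, in such a way
that:
\begin{enumerate}
\item $\cI\cO_{X'}$ is invertible, and $\lambda$ is an isomorphism over the
complement of the zero set of $\cI$;
\item for a smooth morphism $U\to X$, the sequence assigned to $\cI\cO_U$ is the
pullback of the sequence assigned to $\cI$, with the blowups of empty centers
omitted.
\end{enumerate}
\end{Theorem}

We fix such an assignment, and call $\lambda$ \textbf{the principalization} of
$\cI$. Property (2) applies to open immersions and to automorphisms. A
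well-known consequence is that the principalization of a monomial ideal is
toric; see \cite{B} for a recent use. We need this in the following form.

\begin{Lemma}\label{toric}
Let $(x_1,\dots,x_d):U\to\A^d$ be \'etale, and let $D\subset U$ be the divisor
$x_1\cdots x_n=0$. Let $\lambda:U'\to U$ be either the blowup of
$x_1=\dots=x_c=0$, where $1\leq c\leq n$, or the principalization of an ideal
generated by monomials in $x_1,\dots,x_n$. Then $\lambda^{-1}(D)$ is SNC, and
\[
\lambda^*:L_{\lambda(p')}(D)\longrightarrow L_{p'}(\lambda^{-1}(D))
\]
is bijective for every $p'\in U'$.
\end{Lemma}

\begin{proof}
In both cases $\lambda$ is the pullback of the corresponding sequence of blowups
$W\to\A^n$ along the smooth morphism $(x_1,\dots,x_n):U\to\A^n$. The centers of
$W\to\A^n$ are stable under the torus $T=\Gm^n$. This is clear in the first
case. In the second, each $t\in T$ preserves the ideal. By Theorem \ref{FP}(2),
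it preserves the first center, its lift preserves the second center, and so on.

We claim that each variety in the sequence $W\to\A^n$ is covered by affine
spaces with coordinates $x'_1,\dots,x'_n$ such that
\begin{itemize}
\item the $x'_j$ are a basis of the group of Laurent monomials in
$x_1,\dots,x_n$;
\item $x'_1\cdots x'_n$ and $x_1\cdots x_n$ have the same zero set.
\end{itemize}
Indeed, $T$ acts on such a chart as the full diagonal group, so the next center
meets the chart in a union of coordinate subspaces. These all contain the origin
and the center is nonsingular, so the union is empty or is a single coordinate
subspace. The standard charts of its blowup have the same two properties. The
claim follows by induction.

The morphism $U'\to W\times\A^{d-n}$ is \'etale. So $U'$ is covered by open sets
with \'etale coordinates $x'_1,\dots,x'_n,x_{n+1},\dots,x_d$, in which
$\lambda^{-1}(D)$ is given by $x'_1\cdots x'_n=0$. Finally, the forms $dx_j/x_j$
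and the forms $dx'_j/x'_j$, $j\leq n$, are related by a matrix in
$\mathrm{GL}_n(\mathbb Z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:main}

\begin{Lemma}\label{step}
Let $\varphi:U\to V$ be toroidal for $E$, and let $Z\subsetneq V$ be a
nonsingular closed subvariety, possibly empty, which makes SNCs with $E$. Let
$\pi:V'\to V$ be the blowup of $Z$, and let $\lambda:U'\to U$ be the
principalization of $\cI_Z\cO_U$. Then $\varphi$ lifts to a morphism
$\varphi':U'\to V'$ which is toroidal for $E'=\pi^{-1}(E\cup Z)$.
\end{Lemma}

\begin{proof}
The ideal $\cI_Z\cO_U$ is nonzero because $\varphi$ is dominant. The lift
$\varphi'$ exists by the universal property of blowing up, and it is dominant.
Over $V\setminus Z$ both $\pi$ and $\lambda$ are isomorphisms, and there is
nothing to prove. So fix $q'\in V'$ with $q=\pi(q')\in Z$. By Theorem
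\ref{FP}(2), we may replace $V$ and $U$ by open subsets whenever convenient.

\smallskip
\textbf{Step 1. An auxiliary divisor.}
Choose regular parameters $y_1,\dots,y_m\in\cO_{V,q}$ such that
$\cI_{Z,q}=(y_1,\dots,y_c)$ and each component of $E$ through $q$ is defined by
one of the $y_i$. Number them so that $y_1$ generates the principal ideal
$\cI_Z\cO_{V',q'}$. Let $S$ be the set of indices $i\leq c$ for which $y_i=0$ is
not a component of $E$.

For each $i\in S$ such that $y_i/y_1$ vanishes at $q'$, replace $y_i$ by
$y_i+y_1$. This preserves all the properties above, and now
\begin{equation}\label{generates}
y_i\ \text{ generates }\ \cI_Z\cO_{V',q'}\quad\text{for every } i\in S.
\end{equation}
Shrink $V$ around $q$ so that the $y_i$ are \'etale coordinates on $V$ and the
descriptions of $Z$ and $E$ hold on all of $V$. Put
\[
E^+=E\cup\bigcup_{i\in S}\{y_i=0\}=E\cup\{y_1\cdots y_c=0\}.
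\]
This is an SNC divisor. By \eqref{generates}, the inverse image of each added
component coincides with $\pi^{-1}(Z)$ near $q'$. Hence
\begin{equation}\label{invisible}
\pi^{-1}(E^+)=E'\quad\text{in a neighborhood of } q'.
\end{equation}
Lemma \ref{toric} applies to $\pi$ and $E^+$. In particular, $E'$ is SNC at
$q'$.

\smallskip
\textbf{Step 2. The logarithmic differential.}
Let $p'\in U'$ be any point with $\varphi'(p')=q'$, and put $p=\lambda(p')$. By
Lemma \ref{enlarge}, $\varphi$ is toroidal for $E^+$. Shrink $U$ around $p$ so
that it has \'etale coordinates $x_1,\dots,x_d$, vanishing at $p$, in which
$D^+=\varphi^{-1}(E^+)$ is given by $x_1\cdots x_n=0$. The functions
$y_1,\dots,y_c$ have no zeros on $U\setminus D^+$. After a further shrinking,
each of them is thus a unit times a monomial in $x_1,\dots,x_n$. They generate
$\cI_Z\cO_U$, so Lemma \ref{toric} applies to $\lambda$ and $D^+$.

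It follows that $\lambda^{-1}(D^+)=\varphi'^{-1}(\pi^{-1}(E^+))$ is SNC, and
that both vertical arrows in the commutative diagram
\[
\begin{CD}
L_{q'}(\pi^{-1}(E^+)) @>\varphi'^*>> L_{p'}(\lambda^{-1}(D^+))\\
@A\pi^*AA @AA\lambda^*A\\
L_q(E^+) @>\varphi^*>> L_p(D^+)
\end{CD}
\]
are bijective. The bottom arrow is injective by Proposition \ref{criterion}, and
therefore so is the top arrow. By \eqref{invisible}, this says that
$D'=\varphi'^{-1}(E')$ is SNC at $p'$ and that $L_{q'}(E')\to L_{p'}(D')$ is
injective. Since $q'$ and $p'$ were arbitrary, Proposition \ref{criterion} shows
that $\varphi'$ is toroidal for $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the data of Definition \ref{def:loctor}, and let $H_0$ be the sum of the
closures of the $E_\alpha$ in $Y_0=Y$. Apply Theorem \ref{ERS} to $H_0$, and keep
its notation. Put $X_0=X$ and $\varphi_0=\varphi$. Given the dominant morphism
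$\varphi_k:X_k\to Y_k$, let $X_{k+1}\to X_k$ be the principalization of
$\cI_{Z_k}\cO_{X_k}$, and let $\varphi_{k+1}:X_{k+1}\to Y_{k+1}$ be the lift of
$\varphi_k$. We obtain a commutative diagram
\[
\begin{CD}
X_N @>>> \cdots @>>> X_1 @>>> X_0\\
@V\varphi_NVV @. @V\varphi_1VV @VV\varphi_0V\\
Y_N @>>> \cdots @>>> Y_1 @>>> Y_0
\end{CD}
\]
whose rows are sequences of blowups with nonsingular centers.

Fix $\alpha$ with $U_\alpha\neq\emptyset$. Let $U_k\subset X_k$ and
$V_k\subset Y_k$ be the inverse images of $U_\alpha$ and $V_\alpha$. Define
divisors $E_k$ on $V_k$ by
\[
E_0=E_\alpha,\qquad E_{k+1}=\pi_k^{-1}\bigl(E_k\cup(Z_k\cap V_k)\bigr).
\]
The recursions for $F_k$ and $H_k$ give, by induction on $k$,
\begin{equation}\label{between}
F_k\cap V_k\ \subset\ E_k\ \subset\ F_k\cup\Supp H_k .
\end{equation}

We claim that $\varphi_k:U_k\to V_k$ is toroidal for $E_k$. For $k=0$ this is
the hypothesis. Suppose that it holds for some $k<N$, so that in particular
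$E_k$ is SNC. By \eqref{between} and Lemma \ref{centers}, $Z_k\cap V_k$ makes
SNCs with $E_k$. By Theorem \ref{FP}(2), $U_{k+1}\to U_k$ is the
principalization of $\cI_{Z_k}\cO_{U_k}$. Lemma \ref{step} now gives the claim
for $k+1$.

Since $H_N=0$, the inclusions \eqref{between} give $E_N=F_N\cap V_N$. The SNC
divisor $F_N$ does not depend on $\alpha$, and the sets $U_N$ cover $X_N$ as
$\alpha$ varies. Hence $\varphi_N^{-1}(F_N)$ is SNC and $\varphi_N$ is toroidal
for $F_N$. The theorem holds with $\widetilde X=X_N$, $\widetilde Y=Y_N$,
$\widetilde\varphi=\varphi_N$ and $\widetilde E=F_N$.
\end{proof}

\end{document}
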